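\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On Homotopy Groups of Finite Complexes as Centers of Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\begin{abstract}
For every finite connected complex $X$ and every $n\geq2$, we write down a finite presentation of a group whose center is $\pi_n(X)$. For fixed $X$ its size is polynomial in $n$. This answers a question of Mikhailov and Wu for all finite complexes, and in particular for all spheres. For simply connected $X$ we also give a polycyclic group with this center.
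\end{abstract}

\maketitle

\section{Introduction}

This article is about groups, given by generators and relations, whose centers are homotopy groups. Wu [Wu1, Wu2] found such groups for the $3$-sphere and for $\Sigma K(\pi,1)$, using infinitely many commutator relations. We give finite presentations, for these spaces when $\pi$ is finitely presented and for every finite connected complex. We begin with spheres.

\begin{notations}
Write $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$. Fix $k\geq1$. Let $S_m$ be the set of nondecreasing sequences $\sigma=(\sigma_0,\dots,\sigma_m)$ whose set of entries is $\{0,\dots,k\}$. Let $d_i\sigma$ be $\sigma$ with the entry $\sigma_i$ deleted. A letter indexed by a sequence that misses one of $0,\dots,k$ stands for $1$.
\end{notations}

\begin{theorem}\label{spheres}
For $k,n\geq1$, $\pi_{n+1}(S^{k+1})$ is isomorphic to the center of the group with generators
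$$
t,\ e,\ x_\sigma,\ a_{i,\sigma},\ c_{j,\rho}\qquad(\sigma\in S_n,\ \rho\in S_{n-1},\ 1\leq i\leq n+1,\ 0\leq j\leq n)
$$
and the following relations.
\begin{enumerate}
\item Each $x_\sigma$ commutes with $e$ and with all the letters $a$ and $c$. Two letters $a$ with different first indices commute, and so do two letters $c$ with different first indices.
\item $t^{-1}x_{d_0\tau}A_\tau t=A_\tau$ for $\tau\in S_{n+1}$, where $A_\tau=\prod_{i=1}^{n+1}a_{i,d_i\tau}$.
\item $[t,x_\sigma C_\sigma]=1$ for $\sigma\in S_n$, where $C_\sigma=\prod_{j=0}^{n}c_{j,d_j\sigma}$.
\end{enumerate}
\end{theorem}

This is the case $\pi=\Z$ of the next theorem.

\begin{theorem}\label{suspensions}
Let $\pi$ be a group with generating set $J$, and let $k,n\geq1$. In Theorem \ref{spheres}, replace each letter $x_\sigma,a_{i,\sigma},c_{j,\rho}$ by a copy of $\pi$. Impose {\rm(1)} on the generators of these copies. Impose {\rm(2)} and {\rm(3)} once for each $g\in J$, reading each such letter as its copy of $g$. The center of the resulting group is isomorphic to $\pi_{n+1}(\Sigma^kK(\pi,1))$. A finite presentation of $\pi$ gives a finite presentation of this group.
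\end{theorem}

For $k=1$ the letters $x$ generate a copy of Wu's group. The case of $\pi_3(\Sigma K(\pi,1))$, which is left out of [Wu1, Theorem 1.5], is included here. Our main theorem needs neither a suspension nor any condition on the fundamental group.

\begin{theorem}\label{main}
Let $X$ be a simplicial set with one vertex and let $n\geq2$. Let $\Gamma_n(X)$ be the group with generators $t,e,b,b',b''$ and
$$
x_\sigma,\ h_\sigma,\ a_{i,\sigma},\ c_{j,\rho}\qquad(\sigma\in X_n,\ \rho\in X_{n-1},\ 1\leq i\leq n,\ 0\leq j\leq n-1),
$$
where a letter indexed by a simplex in the image of $s_0$ equals $1$, and with the following relations.
\begin{enumerate}
\item The letters $x$ and $b$ commute with $e,b',b''$ and all the letters $h,a,c$. The letters $h$ commute with $b''$ and all the letters $c$. Two letters $a$, or two letters $c$, commute if their first indices differ.
\item $t^{-1}bb't=b'$, and $t^{-1}x_{d_1\tau}x_{d_0\tau}^{-1}A_\tau t=A_\tau$ for $\tau\in X_{n+1}$, where
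$$A_\tau=\prod_{i=1}^{n}a_{i,d_{i+1}\tau}.$$
\item $[t,bb'']=1$, and $[t,x_\sigma h_\sigma C_\sigma]=1$ for $\sigma\in X_n$, where
$$C_\sigma=c_{0,d_1\sigma}\,c_{0,d_0\sigma}^{-1}\prod_{j=1}^{n-1}c_{j,d_{j+1}\sigma}.$$
\end{enumerate}
Then $\pi_n(X)$ is isomorphic to the center of $\Gamma_n(X)$, naturally in $X$.
\end{theorem}

\begin{corollary}\label{size}
Fix a finite connected complex of dimension $d$. For $n\geq2$, its $n$-th homotopy group is the center of an explicitly presented group with $O(n^{d+1})$ generators and $O(n^{2d+2})$ relators, each of length at most $2n+8$.
\end{corollary}

The center need not be finitely generated, as $\pi_2(S^1\vee S^2)$ shows. For simply connected spaces there is a second construction, with a much longer presentation but a polycyclic group.

\begin{theorem}\label{poly}
Let $X$ be a simply connected simplicial set with one vertex and finitely many simplices in each dimension. For $n\geq2$, $\pi_n(X)$ is the center of an explicitly and finitely presented group that has a nilpotent subgroup of index $2$.
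\end{theorem}

For the $3$-sphere it is enough to truncate Wu's group and adjoin one involution (Theorem \ref{threesphere}).

Wu's description was extended to wedges of spheres by Zhao and Wang [ZW], and to certain homotopy colimits by Ellis and Mikhailov [EM]. Mikhailov and Wu [MW1] treated spheres and Moore spaces by means of braid groups and indicated an extension to finite complexes. None of these gives a finite presentation. In [MW2] they asked for which $X$ and $n$ one can construct, by generators and relations, a finitely presented group with center $\pi_n(X)$. They did so for $X=\Sigma K(A,1)$ with $A$ finite abelian, using polycyclic groups. They also corrected a construction of Li and Wu [LW] whose center is $\pi_n(S^2)\times\Z$. As far as we know, these are the strongest earlier results on the question. The first uses commutators of exponential weight, and the second lists factorially many relators. The spaces $\Sigma K(A,1)$ are covered both by Theorem \ref{suspensions} and by Theorem \ref{poly}.

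The question concerns explicit presentations, not existence. Ould Houcine [OH] proved that every finitely generated recursively presented group embeds in a finitely presented group with the same center. That theorem rests on Higman's embedding theorem [Hi], and so on encoding an enumeration of relators. The presentation in Theorem \ref{main} is read directly from the face maps of $X$ and is a functor of $X$. Like the earlier descriptions, it does not by itself compute new homotopy groups.

Three ideas are borrowed. Using a stable letter to force infinitely many relations is Higman's rope trick; we arrange that a single letter both kills the Moore boundaries and cuts the center down to the cycles. The commutator description of boundaries in Section 2 follows the pattern of [Wu1, ZW, MW1]. The use of Curtis' connectivity theorem in Section 6 comes from [MW2].

Section 2 deals with simplicial groups, and Section 3 with the centers of certain HNN extensions. Theorems \ref{spheres} and \ref{suspensions} are proved in Section 4, and Theorem \ref{main} and Corollary \ref{size} in Section 5. Section 6 contains the proof of Theorem \ref{poly}.

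\section{Cycles and boundaries in simplicial groups}

For a simplicial group $G$, put
$$
NG_n=\bigcap_{j\geq1}\Ker d_j,\qquad \cZ_n=\bigcap_{j\geq0}\Ker d_j,\qquad \cB_n=d_0(NG_{n+1}).
$$
These are normal subgroups of $G_n$. By Moore's theorem $\pi_nG\cong\cZ_n/\cB_n$, and this group is abelian for $n\geq1$. The next lemma is known (compare [Wu1, Lemma 2.1]). We include a proof because the hypothesis on $\pi_0$ matters later.

\begin{lemma}\label{central}
If $\pi_0G=1$, then $[\cZ_n,G_n]\subseteq\cB_n$ for $n\geq1$.
\end{lemma}

\begin{proof}
Let $1\leq j\leq n+1$, and let $y\in G_n$ satisfy $d_{j-1}y=1$. Put $g=s_0y$ if $j\geq2$, and $g=s_0y\,(s_1y)^{-1}$ if $j=1$. Then $d_0g=y$ and $d_jg=1$. For $z\in\cZ_n$, the alternating product
$$
w=s_0z\,(s_1z)^{-1}\cdots(s_{j-1}z)^{\pm1}
$$
has $d_0w=z$ and $d_iw=1$ for $i\neq0,j$. Hence $[w,g]\in NG_{n+1}$, and $[z,y]=d_0[w,g]\in\cB_n$.

It remains to show that the product $K_n$ of the kernels of the faces on $G_n$ is all of $G_n$. Since $K_n\supseteq\Ker d_0$, this amounts to $d_0K_n=G_{n-1}$. For $n=1$ that is the hypothesis $\pi_0G=1$. The elements $g$ above show that $d_0K_{n+1}\supseteq K_n$, so induction completes the proof.
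\end{proof}

The rest of this section is needed only in Section 6. Let $G$ be a \emph{free} simplicial group, so that each $G_m$ has a basis $\cX_m$ and the degeneracies send basis elements to basis elements. Assume that each $\cX_m$ is finite.

\begin{notations}
For $1\leq j\leq m$ and $w\in G_m$, put $p_j(w)=w\,(s_{j-1}d_jw)^{-1}$. For $x\in\cX_m$, put
$$
I(x)=\{j\mid 1\leq j\leq m,\ x\notin s_{j-1}\cX_{m-1}\},\qquad y(x)=p_{j_1}p_{j_2}\cdots p_{j_r}(x),
$$
where $j_1<\dots<j_r$ are the elements of $I(x)$.
\end{notations}

The simplicial identities give
\begin{equation}\label{retract}
d_jp_j(w)=1,\qquad\text{and}\qquad d_ip_j(w)=1\ \text{ if $i>j$ and $d_iw=1$.}
\end{equation}

\begin{lemma}\label{basis}
The elements $y(x)$, $x\in\cX_m$, form a basis of $G_m$. For $1\leq j\leq m$, the face $d_j$ kills those $y(x)$ with $j\in I(x)$, and is injective on the subgroup generated by the others.
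\end{lemma}

\begin{proof}
Write $[m]=\{0,\dots,m\}$. Among the expressions $x=\eta^*\xi$, with $\xi\in\cX_l$ and $\eta:[m]\to[l]$ a monotone surjection, choose one for which the pair $(l,\sum_i\eta(i))$ is lexicographically least. Call this pair the height of $x$. If $j\in I(x)$, then $\eta(j-1)<\eta(j)$.

The operator $s_{j-1}d_j$ is induced by the map $\theta_j:[m]\to[m]$ that sends $j$ to $j-1$ and fixes everything else. So $y(x)$ is $x$ times a word in elements $\theta^*x=(\eta\theta)^*\xi$, where $\theta$ is a nonempty composite of maps $\theta_j$ with $j\in I(x)$. For such $\theta$ we have $\eta\theta\leq\eta$ pointwise and $\eta\theta\neq\eta$. If $\eta\theta$ is onto, then $\theta^*x$ is a basis element of smaller height. If not, $\theta^*x$ is an iterated degeneracy of an element of some $G_{l'}$ with $l'<l$, and so is a word in basis elements of smaller height. Thus the substitution $x\mapsto y(x)$ is triangular, and the $y(x)$ form a basis.

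By \eqref{retract}, $d_jy(x)=1$ for $j\in I(x)$. The other $y(x)$ generate a free group of rank $|\cX_{m-1}|$, which $d_j$ must map onto $G_{m-1}$. A surjection between free groups of the same finite rank is injective.
\end{proof}

\begin{theorem}\label{boundaries}
The group $\cB_n$ is generated by the iterated commutators
\begin{equation}\label{covering}
[(d_0y(x_1))^{\pm1},\dots,(d_0y(x_r))^{\pm1}],\qquad I(x_1)\cup\dots\cup I(x_r)=\{1,\dots,n+1\},
\end{equation}
where $r\geq1$, the $x_i\in\cX_{n+1}$ need not be distinct, and all bracketings are allowed.
\end{theorem}

\begin{proof}
Let $M_j\subseteq G_{n+1}$ be generated by the iterated commutators in the $y(x)^{\pm1}$ whose sets $I(x)$ cover $\{1,\dots,j\}$. It is normal because $w^y=w[w,y]$, and it lies in $\bigcap_{i=1}^j\Ker d_i$. We prove equality by induction, starting from $M_0=G_{n+1}$.

Let $g\in\bigcap_{i=1}^j\Ker d_i$. By induction $g\in M_{j-1}$. Each generator of $M_{j-1}$ either lies in $M_j$ or involves only elements $y(x)$ with $j\notin I(x)$. So $g=g'g''$, where $g'\in M_j$ and $g''$ is a word in those $y(x)$. Then $d_jg''=1$, and $g''=1$ by Lemma \ref{basis}. Hence $NG_{n+1}=M_{n+1}$. Now apply $d_0$.
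\end{proof}

\begin{example}\label{circle}
{\rm Let $G$ be Milnor's construction $F(S^1)\simeq\Omega S^2$. Then $G_m$ has basis $x_0,\dots,x_{m-1}$, where $x_j$ is the sequence in $S_m$ (for $k=1$) with $j+1$ zeros. We have $I(x_j)=\{j+1\}$ and $y_j:=y(x_j)=x_jx_{j+1}^{-1}$, with $x_m=1$. In $G_{n+1}$ we have $x_j=y_j\cdots y_n$. The face $d_0:G_{n+2}\to G_{n+1}$ sends $y_j$ to $y_{j-1}$, where $y_{-1}=(y_0\cdots y_n)^{-1}$. So the generators \eqref{covering} of $\cB_{n+1}$ are the relators of [Wu1, Theorem 1.2].}
\end{example}

\section{Centers of certain HNN extensions}

We use the following standard facts [LS, Chapter IV, \S2]. Let $\Gamma$ be the HNN extension of a group $K$ in which conjugation by $t$ induces a given isomorphism of subgroups $H\to H'$. Then $K$ embeds in $\Gamma$. Call a word $k_0t^{\epsilon_1}k_1\cdots t^{\epsilon_r}k_r$, with $k_i\in K$ and $\epsilon_i=\pm1$, \emph{reduced} if it has no subword $t^{-1}ht$ with $h\in H$ and no subword $th't^{-1}$ with $h'\in H'$. Every element of $\Gamma$ is represented by a reduced word. By Britton's lemma, a reduced word with $r\geq1$ does not represent an element of $K$.

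\begin{definition}\label{gamma}
Let $\phi:U\to F$ be an epimorphism, and let $\psi:U\to P$ and $\delta:F\to Q$ be homomorphisms. Put
$$B=\phi(\Ker\psi),\qquad R=\Ker\delta.$$
The group $\Gamma(\phi,\psi,\delta)$ is obtained from $F\times(P*Q*\langle e\rangle)$, where $\langle e\rangle$ is infinite cyclic, by adding a generator $t$ and the relations
\begin{equation}\label{trel}
t^{-1}\phi(u)\psi(u)\,t=\psi(u)\quad(u\in U),\qquad t^{-1}f\delta(f)\,t=f\delta(f)\quad(f\in F).
\end{equation}
\end{definition}

Both $B$ and $R$ are normal in $F$. Each side of each relation in \eqref{trel} is multiplicative in $u$ or $f$, so the relations are needed only for generators of $U$ and $F$. In particular, the group is finitely presented if $F$, $P$ and $Q$ are and $U$ is finitely generated.

\begin{theorem}\label{center}
Let $\Gamma=\Gamma(\phi,\psi,\delta)$. The kernel of $F\to\Gamma$ is $B[R,F]$, and the center of $\Gamma$ is the image of $R$.
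\end{theorem}

\begin{proof}
\emph{Step 1. The subgroup $B[R,F]$ is trivial in $\Gamma$, and the image of $R$ is central.}

For $u\in\Ker\psi$, the first relation in \eqref{trel} gives $\phi(u)=1$ in $\Gamma$. The second shows that $t$ commutes with $R$. Let $r\in R$ and $f=\phi(u)$. Since $r^f\in R$ and $\psi(u)$ commutes with $F$, we have in $\Gamma$
$$
r^f=(r^f)^t=\bigl(r^{\phi(u)\psi(u)}\bigr)^t=(r^t)^{\psi(u)}=r.
$$
As $\phi$ is onto, $R$ commutes with $F$ in $\Gamma$. It also commutes with $t$, $P$, $Q$ and $e$.

Put
$$E=F/B[R,F],\qquad K=E\times(P*Q*\langle e\rangle),$$
and write $\bar f$ for the class of $f$ in $E$. The image $A$ of $R$ in $E$ is central in $K$. By what we have shown, $\Gamma$ is obtained from $K$ by adding $t$ and the relations \eqref{trel}.

\emph{Step 2. The group $\Gamma$ is an HNN extension of $K$.}

Define $\alpha,\beta:U*F\to K$ by
$$
\alpha(u)=(\overline{\phi(u)},\psi(u)),\qquad \beta(u)=(1,\psi(u)),\qquad \alpha(f)=\beta(f)=(\bar f,\delta(f)).
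$$
The relations \eqref{trel} say that $t^{-1}\alpha(w)t=\beta(w)$ for all $w\in U*F$. Both maps have second coordinate $\lambda=\psi*\delta:U*F\to P*Q$. Since $\psi(U)*\delta(F)$ embeds in $P*Q$, the kernel of $\lambda$ is the normal closure of $\Ker\psi\cup R$.

If $w\in\Ker\psi\cup R$, then $\alpha(w)=\beta(w)\in A$. Because $A$ is central in $K$, for every $g\in U*F$ we get
$$\alpha(w^g)=\alpha(w)=\beta(w)=\beta(w^g).$$
Thus $\alpha$ and $\beta$ agree on $\Ker\lambda$, and
\begin{equation}\label{kerlambda}
\alpha(\Ker\lambda)=A.
\end{equation}
The kernels of $\alpha$ and $\beta$ lie in $\Ker\lambda$, so they are equal. Hence $\alpha(w)\mapsto\beta(w)$ is an isomorphism from $H=\operatorname{Im}\alpha$ to $H'=\operatorname{Im}\beta$, and $\Gamma$ is the corresponding HNN extension. In particular $E$ embeds in $\Gamma$, which is the first assertion.

\emph{Step 3. Every central element lies in $A$.}

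Let $g=k_0t^{\epsilon_1}\cdots t^{\epsilon_r}k_r$ be central, written as a reduced word, and suppose that $r\geq1$. Second coordinates of elements of $H\cup H'$ lie in $P*Q$, so $e\notin H\cup H'$. With $k=k_r^{-1}ek_r\in K$ we have
$$
k=gkg^{-1}=k_0t^{\epsilon_1}\cdots t^{\epsilon_r}\,e\,t^{-\epsilon_r}\cdots t^{-\epsilon_1}k_0^{-1}.
$$
The last word is reduced, contrary to Britton's lemma. So $g\in K$. Then $t^{-1}gt=g\in K$ forces $g\in H$, say $g=\alpha(w)$. The element $\lambda(w)$ of $P*Q$ commutes with $e$ in $P*Q*\langle e\rangle$, so it is trivial. By \eqref{kerlambda}, $g\in A$.
\end{proof}

Now suppose that $B\subseteq R$ and that $R/B$ is abelian. Theorem \ref{center} gives only the coinvariants of $R/B$ under $F$. To recover all of $R/B$ we enlarge the data. Take infinite cyclic groups $\langle b\rangle,\langle b'\rangle,\langle b''\rangle$ and put
$$
\hat U=U*\langle b\rangle,\quad \hat F=F*\langle b\rangle,\quad \hat P=P*\langle b'\rangle,\quad \hat Q=F\times(Q*\langle b''\rangle).
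$$
Extend $\phi$ and $\psi$ by $\hat\phi(b)=b$ and $\hat\psi(b)=b'$. Define $\hat\delta:\hat F\to\hat Q$ by $\hat\delta(f)=(f,\delta(f))$ and $\hat\delta(b)=(1,b'')$.

\begin{theorem}\label{untwist}
If $B\subseteq R$ and $R/B$ is abelian, then $r\mapsto[r,b]$ induces an isomorphism from $R/B$ onto the center of $\Gamma(\hat\phi,\hat\psi,\hat\delta)$.
\end{theorem}

\begin{proof}
The group $\hat B=\hat\phi(\Ker\hat\psi)$ is the normal closure of $B$ in $\hat F$. We claim that $\hat R=\Ker\hat\delta$ is the normal closure $N$ of the elements $[r,b]$, $r\in R$. Clearly $N\subseteq\hat R$. The image of $R$ in $\hat F/N$ is normal, with quotient $(F/R)*\langle b\rangle$. The second coordinate of $\hat\delta$ is injective on this quotient, so every element of $\hat R$ is congruent modulo $N$ to some $r\in R$. The first coordinate of $\hat\delta$ then shows that $r=1$. This proves the claim.

By Theorem \ref{center}, the center is the image $A$ of $\hat R$ in $\hat F/\hat B[\hat R,\hat F]$. Being central, it is generated by the classes of the $[r,b]$. Since $[rr',b]=[r,b]^{r'}[r',b]$ and $[B,b]\subseteq\hat B$, the rule $r\mapsto[r,b]$ induces an epimorphism from $\Pi=R/B$ to $A$.

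Because $\Pi$ is abelian, $(p,p')\mapsto(p,pp')$ is an automorphism of the subgroup $\Pi\times\Pi$ of $(F/B)\times\Pi$. Let $Y$ be the HNN extension of $(F/B)\times\Pi$ in which conjugation by a letter $b$ induces this automorphism. Then $1\times\Pi$ is embedded in $Y$ as a central subgroup. Map $\hat F$ to $Y$ by $f\mapsto(fB,1)$ and $b\mapsto b$. This kills $\hat B$ and sends $[r,b]$ to $(1,rB)$. It therefore sends $\hat R$ into $1\times\Pi$ and kills $[\hat R,\hat F]$. The induced map $A\to\Pi$ is a left inverse of the epimorphism $\Pi\to A$.
\end{proof}

\section{On the homotopy groups of spheres and of $\Sigma^kK(\pi,1)$}

For a simplicial group $G$ and $n\geq1$, the \emph{face data in degree $n$} are
\begin{gather*}
\phi=d_0:G_{n+1}\to G_n,\qquad \psi=(d_1,\dots,d_{n+1}):G_{n+1}\to(G_n)^{n+1},\\
\delta=(d_0,\dots,d_n):G_n\to(G_{n-1})^{n+1}.
\end{gather*}
The map $\phi$ is onto because $d_0s_0$ is the identity. In the notation of Definition \ref{gamma}, $B=\cB_n$ and $R=\cZ_n$.

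\begin{proposition}\label{connected}
If $\pi_0G=1$, then $G_n/\cB_n$ embeds in $\Gamma(\phi,\psi,\delta)$, and the center of $\Gamma(\phi,\psi,\delta)$ is $\cZ_n/\cB_n\cong\pi_nG$.
\end{proposition}

\begin{proof}
Lemma \ref{central} gives $B[R,F]=\cB_n$. Apply Theorem \ref{center}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{spheres} and \ref{suspensions}]
The set $S_m$ consists of the $m$-simplices of $S^k=\Delta[k]/\partial\Delta[k]$ other than the base point. Let $G=F^\pi(S^k)$ be Carlsson's construction. Here $G_m$ is the free product of copies of $\pi$ indexed by $S_m$. The face $d_i$ maps the copy $\sigma$ identically to the copy $d_i\sigma$ if $d_i\sigma\in S_{m-1}$, and kills it otherwise. By [Ca, Theorem 9] (see also [Wu1, Section 5]),
$$|G|\simeq\Omega(K(\pi,1)\wedge S^k).$$
Thus $\pi_nG\cong\pi_{n+1}(\Sigma^kK(\pi,1))$. Also $G_0=1$.

Take the face data in degree $n$. Use the letters $x_\sigma$ for $F=G_n$, the letters $a_{i,\sigma}$ for the $i$-th factor of $P$, and the letters $c_{j,\rho}$ for the $j$-th factor of $Q$. The relations (1) present $F\times(P*Q*\langle e\rangle)$. The relations (2) and (3) are the two families of Definition \ref{gamma}, written on generators of $G_{n+1}$ and $G_n$. So the group in Theorem \ref{suspensions} is $\Gamma(\phi,\psi,\delta)$, and Proposition \ref{connected} applies. Theorem \ref{spheres} is the case $\pi=\Z$.
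\end{proof}

\section{On the homotopy groups of finite complexes}

Let $X$ be a simplicial set with one vertex. Kan's loop group $GX$ is a free simplicial group with $\pi_m(GX)\cong\pi_{m+1}(X)$, naturally in $X$ ([Ka]; [GJ, Chapter V]). The group $(GX)_m$ has generators $\bar\sigma$ for $\sigma\in X_{m+1}$, subject only to $\overline{s_0\rho}=1$. Its structure maps are
$$
d_0\bar\sigma=\overline{d_1\sigma}\,(\overline{d_0\sigma})^{-1},\qquad d_i\bar\sigma=\overline{d_{i+1}\sigma}\quad(i\geq1),\qquad s_i\bar\sigma=\overline{s_{i+1}\sigma}.
$$
Since $\pi_0(GX)=\pi_1(X)$ may be nontrivial, we use Theorem \ref{untwist} in place of Proposition \ref{connected}.

\begin{proof}[Proof of Theorem \ref{main}]
Take the face data of $G=GX$ in degree $n-1\geq1$. Then
$$
U=G_n,\qquad F=G_{n-1},\qquad P=(G_{n-1})^n,\qquad Q=(G_{n-2})^n,
$$
and $R/B=\cZ_{n-1}/\cB_{n-1}\cong\pi_n(X)$ is abelian.

Use the letters $x_\sigma$ and $b$ for $\hat F$, and the letters $a_{i,\sigma}$ and $b'$ for $\hat P$. In $\hat Q=F\times(Q*\langle b''\rangle)$, use $h_\sigma$ for the factor $F$ and $c_{j,\rho}$ for $Q$. The relations (1) present $\hat F\times(\hat P*\hat Q*\langle e\rangle)$. For $\tau\in X_{n+1}$ and $\sigma\in X_n$ we have
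$$
\hat\phi(\bar\tau)=x_{d_1\tau}x_{d_0\tau}^{-1},\qquad \hat\psi(\bar\tau)=A_\tau,\qquad \hat\delta(x_\sigma)=h_\sigma C_\sigma.
$$
So the relations (2) and (3) are the two families of Definition \ref{gamma}, written on generators of $\hat U$ and $\hat F$. Hence $\Gamma_n(X)=\Gamma(\hat\phi,\hat\psi,\hat\delta)$. By Theorem \ref{untwist}, the center is isomorphic to $\pi_n(X)$. The class of a cycle $z$, written in the letters $x$, corresponds to $[z,b]$.

A simplicial map $X\to X'$ induces a homomorphism $\Gamma_n(X)\to\Gamma_n(X')$ that acts on the indexing simplices and fixes $t,e,b,b',b''$. It commutes with $z\mapsto[z,b]$, which proves naturality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
Replace the complex by a homotopy equivalent finite simplicial complex of dimension $d$, order the vertices, and collapse a maximal tree. This gives a simplicial set $X$ with one vertex and the same homotopy type. If $X$ has $\nu_l$ nondegenerate $l$-simplices, then $|X_m|=\sum_{l\leq d}\nu_l\binom ml=O(m^d)$. The number of generators of $\Gamma_n(X)$ is
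$$(n+2)|X_n|+n|X_{n-1}|+5=O(n^{d+1}).$$
Each relator in (1) is a commutator of two generators. Those in (2) and (3) number $|X_{n+1}|+|X_n|+2$, and have length at most $2n+4$ and $2n+8$ respectively.
\end{proof}

\section{Applications to polycyclic groups}

Here we apply Theorem \ref{boundaries}. Let $\gamma_r$ denote the $r$-th term of the lower central series. We use two known results.

(a) If $G$ is a free simplicial group with $\pi_0G=1$, then $G\to G/\gamma_rG$ induces isomorphisms on $\pi_i$ for $i<\log_2r$. This is due to Curtis [Cu], and is stated in this form in [MW2, Section 2].

(b) Let $F$ be free on a finite set $\cX$. Let $M$ be the free associative ring with unit on symbols $T_x$, $x\in\cX$, modulo the monomials of degree greater than $q$. Then $\mu(x)=1+T_x$ defines an embedding $\mu$ of $F/\gamma_{q+1}F$ in the units of $M$. The group $F/\gamma_{q+1}F$ is torsion free, and its center is $\gamma_qF/\gamma_{q+1}F$ if $|\cX|\geq2$. See [MKS, Chapter 5].

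Let $G$ be a free simplicial group with finite bases $\cX_m$ and with $\pi_0G=1$. Let $n\geq1$ and $q\geq2^n$, and put $\bar G=G/\gamma_{q+1}G$. Define $E_n$ by the following finite presentation. The generating set is $\cX_n$. The relators are the left-normed commutators of weight $q+1$ in the generators, together with the commutators \eqref{covering} of weight $r\leq q$.

\begin{lemma}\label{truncated}
The faces induce epimorphisms $d_j:E_n\to\bar G_{n-1}$ for $0\leq j\leq n$. The intersection $\Pi$ of their kernels is central in $E_n$ and is isomorphic to $\pi_nG$.
\end{lemma}

\begin{proof}
Commutators of weight greater than $q$ lie in $\gamma_{q+1}G_n$. So Theorem \ref{boundaries} gives $E_n=G_n/(\cB_n\cdot\gamma_{q+1}G_n)$. By \eqref{retract}, $p_1\cdots p_{n+1}$ is a set-theoretic retraction of $G_{n+1}$ onto $NG_{n+1}$, and likewise for $\bar G$. Hence $NG_{n+1}\to N\bar G_{n+1}$ is onto. Therefore $E_n=\bar G_n/\cB_n(\bar G)$ and $\Pi=\pi_n\bar G$. Now use Lemma \ref{central} and (a).
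\end{proof}

Take $M$ and $\mu$ as in (b), for $\cX=\cX_{n-1}$. Let $g\in E_n$ act on $M^{n+1}$ by multiplying the $j$-th coordinate on the right by $\mu(d_jg)$, for $0\leq j\leq n$. Let an element $\iota$ of order $2$ act by $-1$. Put
$$
\Lambda_n(G)=M^{n+1}\rtimes(E_n\times\langle\iota\rangle).
$$
To present this group, add to the presentation of $E_n$ the generator $\iota$ and commuting generators $v_{j,w}$, where $0\leq j\leq n$ and $w$ is a monomial of degree at most $q$. The further relations, for $x\in\cX_n$, are
$$
\iota^2=[\iota,x]=(\iota v_{j,w})^2=1,\qquad x^{-1}v_{j,w}x=\prod_{w'}v_{j,w'}^{\,m(w')},
$$
where $w\,\mu(d_jx)=\sum_{w'}m(w')\,w'$.

\begin{theorem}\label{lambda}
The center of $\Lambda_n(G)$ is isomorphic to $\pi_nG$. The subgroup $M^{n+1}\rtimes E_n$, of index $2$, is nilpotent.
\end{theorem}

\begin{proof}
The group $E_n$ is nilpotent, and it acts trivially on the successive quotients of the finite filtration of $M^{n+1}$ by degree. This gives the second assertion.

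The subgroup $\Pi$ is central in $E_n\times\langle\iota\rangle$ and acts trivially on $M^{n+1}$, so it is central in $\Lambda_n(G)$. Conversely, let $vg\iota^\epsilon$ be central, with $v\in M^{n+1}$, $g\in E_n$ and $\epsilon\in\{0,1\}$. It commutes with $(1,\dots,1)\in M^{n+1}$, so $(-1)^\epsilon\mu(d_jg)=1$ for all $j$. Comparing constant terms gives $\epsilon=0$. Then $g\in\Pi$, since $\mu$ is injective. Commuting with $\iota$ gives $v=-v$, so $v=0$.
\end{proof}

Theorem \ref{poly} follows by taking the group $\Lambda_{n-1}(GX)$. For the $3$-sphere the module $M^{n+1}$ can be dispensed with.

\begin{theorem}\label{threesphere}
Let $n\geq1$ and let $q>2^{n+1}$ be odd. Then $\pi_{n+2}(S^3)$ is isomorphic to the center of the polycyclic group with generators $\iota,y_0,\dots,y_n$ and the following finitely many relators:
\begin{enumerate}
\item $\iota^2$, and $(\iota y_jy_{j+1}\cdots y_n)^2$ for $0\leq j\leq n$;
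\item the left-normed commutators of weight $q+1$ in $y_0,\dots,y_n$;
\item the commutators $[y_{i_1}^{\pm1},\dots,y_{i_r}^{\pm1}]$, in all bracketings, with $r\leq q$ and $\{i_1,\dots,i_r\}=\{-1,0,\dots,n\}$, where $y_{-1}=(y_0\cdots y_n)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=F(S^1)$. Its faces and degeneracies send each $x_j$ to a basis element or to $1$. So $\iota(x_j)=x_j^{-1}$ defines a simplicial automorphism of $G$. By Example \ref{circle}, the group in the statement is $E_{n+1}\rtimes\langle\iota\rangle$. By Lemma \ref{truncated}, $E_{n+1}$ has the central subgroup
$$\Pi\cong\pi_{n+1}G\cong\pi_{n+2}(S^2)\cong\pi_{n+2}(S^3).$$

The automorphism $\iota$ acts by $-1$ on $\pi_1G$. It therefore induces a self-map of degree $-1$ of the classifying space $S^2$ of $G$. A self-map of degree $m$ multiplies the Hopf class by $m^2$, and every element of $\pi_{n+2}(S^2)$ factors through the Hopf map. So $\iota$ acts trivially on $\Pi$, and $\Pi$ is central in $E_{n+1}\rtimes\langle\iota\rangle$.

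The faces extend to epimorphisms $E_{n+1}\rtimes\langle\iota\rangle\to\bar G_n\rtimes\langle\iota\rangle$, whose kernels intersect in $\Pi$. It now suffices to show that the target has trivial center. An element outside $\bar G_n$ acts by $-1$ on the abelianization $\Z^n$ of $\bar G_n$, so it is not central. The center of $\bar G_n$ is $\bar G_1=\Z$ if $n=1$, and is $\gamma_q\bar G_n$ if $n\geq2$. In both cases it is torsion free and is inverted by $\iota$, in the second case because $q$ is odd. So none of its nontrivial elements commutes with $\iota$.
\end{proof}

\end{document}
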